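\documentclass[12pt,twoside]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\Bad}{\operatorname{Bad}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Sym}{\operatorname{Sym}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{On the weight filtration of weakly toroidal varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

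\begin{abstract}
We construct the weight filtration on the cohomology of a proper variety with weakly toroidal
singularities from its underlying topological space. In particular, all homeomorphisms preserve it.
This result, and Ambro's description of the Hodge filtration, hold for a larger class of
singularities, which contains the weak normalizations of all binomial varieties.
\end{abstract}

\maketitle


\section*{Introduction}


The mixed Hodge structure of a singular variety is defined through a simplicial
resolution~\cite{Del74}. When the singularities have combinatorial local models, one would like to
read it on the variety itself. Ambro~\cite[Theorem 0.1]{Amb17} does this for the Hodge filtration of
{\em weakly toroidal} varieties, the weakly normal varieties modelled locally on spectra of toric face
rings. He proves that the complex $\tilde{\Omega}^*_X$ of $h$-differential forms, with the naive
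filtration, represents the Deligne--Du Bois complex, extending results of Danilov~\cite{Dan91},
Du Bois~\cite{DB81} and Ishida~\cite{Ish85}. He points out that his theorem gives no information on
the weight filtration. Our aim is to supply this other half of the mixed Hodge structure.

Let $X/\C$ be a proper variety. The following is known about intrinsic descriptions of the weight
filtration $W$ on $H^n(X,\Q)$.
\begin{itemize}
\item If $X$ has normal crossings, $W$ comes from the Mayer--Vietoris spectral sequence.
McCrory~\cite{McC83} and Guill\'en~\cite{Gui87} compared $W$ with Zeeman's filtration, which is
topological. The two agree for normal crossings, but not in general.
\item For every $X$, the top step $W_{n-1}$ is the kernel of the map to intersection
cohomology (Weber~\cite{Web04a}). This does not determine the lower steps.
\item If $X$ is a normal toric variety, the weights can be studied through the global torus
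action (Weber~\cite{Web04b}, Kim and Venkatesh~\cite{KV25}).
\item In general, $W$ is not a topological invariant (Steenbrink and Stevens~\cite{SS84}).
\end{itemize}

We allow more local models than toric face rings. Let $V\subseteq \A^N$ be a closed subvariety which
meets each orbit of $(\C^*)^N$ in a disjoint union of translates of subtori. A variety has
{\em weakly binomial singularities} if it is \'etale locally isomorphic to the weak normalization
of such a $V$. For instance, $V$ may be
\begin{itemize}
\item the spectrum of a toric face ring, or any affine variety on which a torus acts with finitely
many orbits;
\item the zero locus of any set of binomials.
\end{itemize}
This class strictly contains the weakly toroidal singularities (Example~\ref{ex}).

\begin{thm}\label{main}
Let $X/\C$ be a variety of dimension $d$ with weakly binomial singularities.
\begin{itemize}
\item[a)] The filtered complex $(\tilde{\Omega}^*_X,F_{naive})$ represents the Deligne--Du Bois
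complex of $X$.
\item[b)] The singularities of $X$ are Du Bois.
\end{itemize}
If $X$ is proper, the following hold as well.
\begin{itemize}
\item[c)] The spectral sequence $E_1^{pq}=H^q(X,\tilde{\Omega}^p_X)\Longrightarrow H^{p+q}(X,\C)$
degenerates at $E_1$, and induces the Hodge filtration.
\item[d)] For $\emptyset\ne I\subseteq\{0,\ldots,d\}$ there are finite morphisms $X_I\to X$ with $X_I$
toroidal, complexes of sheaves $Z_I$ on $X_I$ with cohomology in degrees $0$ and $2$, and a spectral
sequence of mixed Hodge structures
$$
E_1^{kn}=\bigoplus_{|I|=k+1}H^n(X_I,\Sym^dZ_I)\Longrightarrow H^{k+n}(X,\Q)
$$
which induces the weight filtration. For $k+n\le 2d$, the term $E_1^{kn}$ is pure of weight $n$ and
$E_2^{kn}=\Gr^W_nH^{k+n}(X,\Q)$. The spaces $X_I$, the complexes $Z_I$ and the underlying spectral
sequence of vector spaces are constructed, without choices, from the topological space $X^{an}$.
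\item[e)] If $\tilde X$ is another proper variety with weakly binomial singularities, every
homeomorphism $X^{an}\to\tilde X^{an}$ preserves the weight filtration.
\end{itemize}
\end{thm}

Thus the space $X^{an}$ and the complex $\tilde{\Omega}^*_X$ give the whole mixed Hodge structure, with no
resolution involved. Parts d) and e) are the main content. To our knowledge they are new already for
normal toroidal varieties, and for complete toric varieties. No stratification or boundary divisor is
given, and no regularity is imposed on the homeomorphism. Parts a)--c) extend Ambro's theorem by the
d\'evissage used in~\cite{Ish85,Amb17}.

We prove Theorem~\ref{main} for pairs. Parts d) and e) hold even if the translates of subtori in the local
model are allowed to meet, and they have a version for local cohomology. We deduce that the numbers
$h^q(X,\tilde{\Omega}^p_X)$ of a complete toric variety are homeomorphism invariants.

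The idea is as follows. To compute $W$, one resolves $\Q_X$ by pure complexes. Intersection complexes are
pure and topological, but not functorial. We keep only their part of degree at most two, which can be
made functorial, and recover purity by taking symmetric powers. On a toric variety, these powers
approximate the direct image of the constant sheaf from the smooth stack given by Cox's quotient
presentation~\cite{Cox95}. We arrange the resulting complexes in a cube, in the manner of the
hyperresolutions of~\cite{GNPP88}, but with normalizations in place of resolutions.

Section 1 lists the results we quote, and proves three general lemmas. Section 2 treats the local models
and proves a)--c). Section 3 contains the purity statement on a toric variety (Proposition~\ref{hull}).
In Section 4 we construct the spectral sequence and prove d) and e).


\section{Preliminary}


A {\em variety} is a reduced separated scheme of finite type over $\C$, possibly empty or reducible. Points
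are closed points. Homeomorphisms, constructible sheaves and their cohomology refer to the analytic
topology. A {\em pair} $(X,Y)$ is a variety with a closed subvariety.


\subsection{The Du Bois complex~\cite{Del74,DB81}}

For a pair $(X,Y)$, let $\underline{\Omega}^p_{(X,Y)}$ be the fibre (shifted cone) of
$\underline{\Omega}^p_X\to\underline{\Omega}^p_Y$. It lies in degrees $\ge 0$, and its $h^0$ is
$\tilde{\Omega}^p_{(X,Y)}=\Ker(\tilde{\Omega}^p_X\to\tilde{\Omega}^p_Y)$, where $\tilde{\Omega}^p$ denotes
$h$-differentials~\cite{HJ14}. We use the following facts.
\begin{itemize}
\item[(D1)] $\underline{\Omega}^p_{(X,Y)}$ commutes with \'etale base change, and is unchanged by the weak
normalization $X^{wn}\to X$. Moreover $\tilde{\Omega}^0_X=\cO_{X^{wn}}$ (see~\cite{Sai00,HJ14}).
\item[(D2)] If $f\colon X'\to X$ is proper and an isomorphism over $X\setminus Y$, then
$\underline{\Omega}^p_{(X,Y)}\simeq Rf_*\underline{\Omega}^p_{(X',f^{-1}Y)}$.
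\item[(D3)] If $X$ is proper, the spectral sequence
$E_1^{pq}=H^q(X,\underline{\Omega}^p_{(X,Y)})\Longrightarrow H^{p+q}(X,Y;\C)$ degenerates at $E_1$ and
induces the Hodge filtration.
\item[(D4)] If $T$ is a normal affine toric variety with boundary $\partial T$, then
$\underline{\Omega}^p_{(T,\partial T)}$ is concentrated in degree zero (\cite{Dan91},
\cite[Section 3.1]{Amb17}).
\end{itemize}


\subsection{Weights~\cite{Sai90,Tub23}}

Let $D(X)$ be the bounded derived category of mixed Hodge modules on $X$. By Tubach~\cite{Tub23}, it is a
stable symmetric monoidal $\infty$-category, functorially for pullbacks, and the six operations lift to this
setting. We need this only in order to form cubical diagrams and their limits. All operations on
$D(X)$ are derived.

The symbols $h^i$, $\tau_{\le i}$, $D^{\ge i}$ and the word ``quotient'' refer to the {\em standard}
t-structure of $D(X)$, not the perverse one. The forgetful functor to complexes of sheaves of $\Q$-vector
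spaces is conservative, t-exact, and commutes with the six operations. We write
$K\langle a\rangle=K(-a)[-2a]$. By~\cite[4.5, 4.6]{Sai90} and~\cite{Sai00}, we have:
\begin{itemize}
\item[(W1)] The functors $f_*,f^!$ preserve weights $\ge 0$, the functors $f_!,f^*$ preserve weights
$\le 0$, and $\langle a\rangle$ preserves both. If $X$ is smooth, $\Q_X$ is pure of weight $0$.
\item[(W2)] Every morphism from a complex of weights $\le 0$ to one of weights $\ge 1$ is zero.
\item[(W3)] $K$ has weights $\le 0$ if and only if each stalk $h^n(K)_x$ has weights $\le n$. If $X$ is smooth
and the $h^n(K)$ are locally constant, they are variations of mixed Hodge structure, and the same
criterion holds with $\ge$.
\item[(W4)] The resulting mixed Hodge structure on $H^*(X,Y;\Q)$ is that of Deligne.
\end{itemize}

Denote by $\Sym^mK$ the direct summand of $K^{\otimes m}$ fixed by the symmetric group. It commutes with
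pullback. If $K_x$ has cohomology $\Q$ in degree $0$, $H$ in degree $2$ and nothing else, then $(\Sym^mK)_x$
has cohomology $\Sym^aH$ in degree $2a$ for $0\le a\le m$, and nothing else.

\begin{lem}\label{glob}
Let $P$ be a proper variety, and let $K\in D(P)$ have weights $\le 0$. Suppose that \'etale locally
$K\simeq\tau_{\le N}C$, with $C$ of weights $\ge 0$. Then $H^n(P,K)$ is pure of weight $n$ for $n\le N$.
\end{lem}

\begin{proof}
The weights are $\le n$ by (W1). Stratify $P$ by smooth connected subvarieties $i\colon S\to P$ such that each
$i^!K$ has locally constant cohomology. Then $R\Gamma(P,K)$ is an iterated extension of the $R\Gamma(S,i^!K)$,
and $H^n(S,i^!K)=H^n(S,\tau_{\le N}i^!K)$ for $n\le N$. By (W1), it is enough to show that $\tau_{\le N}i^!K$ has
weights $\ge 0$. By (W3), this can be tested at one point of $S$.

On an \'etale chart meeting $S$ we have $\tau_{\le N}i^!K\simeq\tau_{\le N}i^!C$, because $i^!$ is left t-exact.
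The complex $i^!C$ has weights $\ge 0$, and its cohomology is locally constant on a dense open set. We conclude
by (W3) on that open set.
\end{proof}


\subsection{Extension across codimension two}

Let $P$ be a variety of pure dimension $e$, and $K\in D(P)$. Define the constructible set
$$
\Bad(K)=\{x\in P;\ H^i_{\{x\}}(P,K)\ne 0\text{ for some }i<2e\}.
$$
It depends only on the underlying space and complex of sheaves. If $K\in D^{\ge 0}$, it is nowhere dense.

\begin{lem}\label{ind}
Let $j\colon U\to P$ be a Zariski open subset with $U\cap\Bad(K)=\emptyset$ and $\dim(P\setminus U)\le e-2$.
Up to isomorphism, $\tau_{\le 2}j_*j^*K$ does not depend on $U$.
\end{lem}

\begin{proof}
It suffices to compare two such sets $U'\subseteq U$. Stratify $U\setminus U'$ by smooth connected subvarieties
$i\colon S\to U$ such that $i^!K$ has locally constant cohomology. For $x\in S$, the vector space
$h^b(i^!K)_x$ is $H^{b+2\dim S}_{\{x\}}(P,K)$. Since $x\notin\Bad(K)$ and $\dim S\le e-2$, it vanishes for $b\le 3$.
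Hence the fibre of $j_*j^*K\to j'_*j'^*K$ lies in $D^{\ge 4}$.
\end{proof}


\subsection{Topology of the normalization~\cite{GM80}}

If $\dim P\le e$, let $P^{[e]}$ be the normalization of the union of the $e$-dimensional components of $P$.
A finite morphism $P_1\to P_2$ of varieties of dimension $\le e$ maps $e$-dimensional components onto
$e$-dimensional components. So it lifts to a finite morphism $P_1^{[e]}\to P_2^{[e]}$. This is its only
continuous lift, since a lift is determined on a dense subset.

\begin{lem}\label{nor}
A homeomorphism between open subsets of varieties $P,\tilde P$ of dimension $\le e$ lifts uniquely to a
homeomorphism between their preimages in $P^{[e]}$ and $\tilde P^{[e]}$.
\end{lem}

\begin{proof}
Let $M\subseteq P$ be the set of points with a neighbourhood homeomorphic to $\R^{2e}$. A closed subset of real
dimension $\le 2e-2$ does not disconnect a connected $2e$-manifold. So $P$ is unibranch along $M$, and
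$g\colon P^{[e]}\to P$ is a homeomorphism over $M$. The complement of $g^{-1}(M)$ lies in a nowhere dense
subvariety of the normal variety $P^{[e]}$, so it disconnects no connected open set. Therefore
$\pi_0(g^{-1}B)=\pi_0(B\cap M)$ for every open $B\subseteq P$. Since $g$ is finite, the components of the sets
$g^{-1}(B)$ form a basis of the topology, and $g^{-1}(x)=\varprojlim_{B\ni x}\pi_0(B\cap M)$. This describes $g$
in terms of the local topology of $P$. Uniqueness holds because $g^{-1}(M)$ is dense.
\end{proof}


\section{Weakly binomial varieties}


From now on, a {\em toric variety} is normal and affine, unless it is called complete.


\subsection{Arrangements}

A {\em coset} in a toric variety $T$ is a translate of a subtorus of one of its orbits. An {\em arrangement}
is a closed subvariety which is a finite union of cosets. A morphism $f\colon T'\to T$ of toric varieties is
{\em monomial} if the pullback of every character in $\cO(T)$ is a scalar multiple, possibly zero, of a
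character. Such an $f$ maps each orbit into an orbit, by a homomorphism followed by a translation.
We use the same terms for finite disjoint unions of toric varieties.

\begin{lem}\label{cos}
\begin{itemize}
\item[i)] Let $\Gamma$ be a coset in an orbit $O\subseteq T$. The normalization of $\bar\Gamma$ is a toric
variety $T_\Gamma$, and $T_\Gamma\to T$ is finite and monomial. It maps the open orbit isomorphically onto
$\Gamma$, and $\partial T_\Gamma$ into $\bar O\setminus O$.
\item[ii)] Images and preimages of cosets under monomial morphisms are finite unions of cosets.
\item[iii)] The closure of a finite Boolean combination of cosets is an arrangement.
\item[iv)] For a finite monomial morphism, the points with exactly one preimage form a finite Boolean
combination of cosets.
\end{itemize}
\end{lem}

\begin{proof}
i) Identify $\Gamma$ with a torus. The characters in $\cO(T)$ restrict to multiples of characters of $\Gamma$.
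As $\Gamma$ is closed in $O$, the ring $\cO(\bar\Gamma)$ is that of a semigroup which generates the character
lattice of $\Gamma$, and $\bar\Gamma\setminus\Gamma\subseteq\bar O\setminus O$.

ii) A closed subgroup of a torus is a finite union of translates of a subtorus.

iii) For the same reason, two cosets meet in a finite union of cosets. So a Boolean combination is a finite
union of dense open subsets of cosets. The closure of a coset is an arrangement by i) and ii).

iv) Each orbit of the source maps onto a coset, with fibres of constant cardinality.
\end{proof}

We call $(X,Y)$ an {\em arrangement pair} if $X$ is covered by \'etale morphisms $X'\to X$, each equipped with
arrangements $V'\subseteq V\subseteq\A^N$ and an \'etale morphism $X'\to V^{wn}$, such that $Y$ and $V'$ have the
same preimage in $X'$. We call it {\em weakly binomial} if the models can be chosen so that, for every orbit $O$
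of $\A^N$, the set $V\cap O$ is a finite disjoint union of cosets, and $V'\cap O$ is the union of some of them.
For $Y=\emptyset$ this is the definition in the introduction.

\begin{exmp}\label{ex}
Let a torus act on an affine variety $V$ with finitely many orbits, and let $V'$ be an invariant closed
subvariety. Embed $V$ in $\A^N$ by eigenfunctions. The orbits become disjoint cosets, so $(V,V')$ is a weakly
binomial model. This applies to toric face rings. Hence weakly toroidal varieties and pairs are weakly binomial
(their formal models give \'etale models by Artin approximation, as in~\cite[Section 4]{Amb17}).

If $V$ is cut out by binomials, each $V\cap O$ is empty or a translate of a closed subgroup of $O$.
So $V^{wn}$ is weakly binomial.

The weak normalization of $(zx^3=zy^3)\subset\A^3$ is not weakly toroidal. Indeed, its non-normal locus cuts
three concurrent lines on the component $(z=0)$, while the boundary of a toric surface has at most two
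branches at each point.
\end{exmp}


\subsection{The Hodge filtration}

\begin{thm}\label{hodge}
Let $(X,Y)$ be a weakly binomial pair. Then $\tilde{\Omega}^p_{(X,Y)}\to\underline{\Omega}^p_{(X,Y)}$ is a
quasi-isomorphism for every $p$, and $\tilde{\Omega}^0_{(X,Y)}$ is the ideal sheaf of $Y$. If $X$ is proper, the
spectral sequence
$$
E_1^{pq}=H^q(X,\tilde{\Omega}^p_{(X,Y)})\Longrightarrow H^{p+q}(X,Y;\C)
$$
degenerates at $E_1$ and induces the Hodge filtration.
\end{thm}

\begin{proof}
By (D1) and (D3), it suffices to show that $\underline{\Omega}^p_{(V,V')}$ is concentrated in degree zero
for a model $(V,V')$. Let $V_k$ be the union of $V'$ with the points of $V$ having at most $k$ nonzero
coordinates. These sets are closed, with $V_{-1}=V'$ and $V_N=V$. The connected components of
$V_k\setminus V_{k-1}$ are cosets $\Gamma$. By Lemma~\ref{cos}.i), the finite morphism
$f\colon\sqcup_\Gamma T_\Gamma\to V_k$ is an isomorphism over $V_k\setminus V_{k-1}$, and
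$f^{-1}(V_{k-1})=\sqcup_\Gamma\partial T_\Gamma$. By (D2) and (D4), $\underline{\Omega}^p_{(V_k,V_{k-1})}$ is
concentrated in degree zero. Finally, $\underline{\Omega}^p_{(V,V')}$ is an iterated extension of these complexes.
\end{proof}

For $Y=\emptyset$, this is Theorem~\ref{main}.a)--c).

\begin{rem}
The cosets must be disjoint here. The arrangement $xy(x-z)(y-z)=0$ in $\A^3$ is weakly normal but not Du Bois,
being the cone over a nodal quartic $C$, for which $H^1(C,\cO_C(1))\ne 0$.
\end{rem}


\section{Symmetric powers on a toric variety}


Let $T$ be a toric variety, with invariant prime divisors $D_1,\ldots,D_r$. Let $j\colon T^o\to T$ be the union
of the orbits of codimension at most one. It is smooth. For $K\in D(T)$, set
$$
K^+=\tau_{\le 2}j_*j^*K,\qquad Z_T=(\Q_T)^+.
$$
We call $K$ {\em elementary} if
\begin{itemize}
\item $h^0(K)\simeq\Q_T$, and $h^i(K)=0$ for $i\ne 0,2$;
\item $h^2(K)$ is a quotient of a finite sum of copies of $\Q_T(-1)$, and is locally constant along each orbit.
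\end{itemize}
The pullback of an elementary complex by a monomial morphism is elementary.

The next result rests on the usual contraction argument for purity. Compare Kinjo's theorem for good moduli
morphisms~\cite{Kin24}, and the theorem of Braden and MacPherson on the restriction of a toric intersection
complex to an orbit closure~\cite{BM99}.

\begin{prop}\label{cox}
The complex $Z_T$ is elementary. For every orbit $O\subseteq T$ and every $m\ge 0$, there is $C_O\in D(T)$ of
weights $\ge 0$ such that
$$
\Sym^mZ_T\otimes\Q_{\bar O}\simeq\tau_{\le 2m}C_O.
$$
\end{prop}

\begin{proof}
By~\cite{Cox95}, $T$ is the affine quotient $q\colon A=\C^r\times(\C^*)^s\to T$ by a closed subgroup
$G\subseteq(\C^*)^r$ acting on the first factor. A point $z\in A$ maps to the orbit of the smallest face which
contains the rays of all $D_i$ with $z_i=0$. Hence $q^{-1}(T^o)$ is the set where at most one $z_i$ vanishes.
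It is a principal $G$-bundle over $T^o$, because the generators of the rays are primitive.

For an orbit $O$, put
$$
J_O=\{i;\ O\subseteq D_i\},\quad A_O=\{z\in A;\ z_i=0\text{ for }i\in J_O\},\quad G_O=G\cap(\C^*)^{J_O}.
$$
The variety $\bE=(\C^{m+2}\setminus 0)^r$ is $(2m+2)$-connected, and is a principal $(\C^*)^r$-bundle over
$(\bP^{m+1})^r$. The smooth variety $Q_O=(A_O\times\bE)/G$ has a morphism $\pi_O\colon Q_O\to T$, with image in
$\bar O$. Set $C_O=\pi_{O*}\Q_{Q_O}$. It has weights $\ge 0$ by (W1). For the open orbit we write $Q,\pi,C$.

{\em Step 1: the stalks.} Let $x$ belong to an orbit $O'\subseteq\bar O$, so that $A_{O'}\subseteq A_O$. The
smallest invariant open set containing $x$ is a product $U=T'\times O'$, where $T'$ is toric with a fixed point.
We have $q^{-1}(U)=\{z_i\ne 0\text{ for }i\notin J_{O'}\}$, and $A_{O'}\cap q^{-1}(U)\to O'$ is a principal
$G/G_{O'}$-bundle.

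Multiply the coordinates $z_i\ (i\in J_{O'})$ by $t\in[0,1]$. This commutes with $G$, preserves $A_O$, and induces
on $U$ a contraction of the factor $T'$ to its fixed point. The point $x$ has a basis of neighbourhoods
$B=B'\times B''$ stable under this contraction, with $B''$ a ball in $O'$. Then $\pi_O^{-1}(B)$ deformation retracts
onto $\pi_{O'}^{-1}(B)$, which is a bundle over $B''$ with fibre $\bE/G_{O'}$. Therefore
$$
h^n(C_O)_x=H^n(\bE/G_{O'},\Q),
$$
compatibly with products and with the restriction $C\to C_O$. It follows that $C\otimes\Q_{\bar O}\simeq C_O$.
In degrees $n\le 2m+2$, the right hand side is the cohomology of the classifying space $BG_{O'}$. This is the
symmetric algebra on the rational characters of $G_{O'}$, placed in degree two.

{\em Step 2: $\tau_{\le 2}C$ is elementary.} By Step 1, $h^0(C)=\Q_T$ and $h^1(C)=0$. The projection
$Q\to(\bP^{m+1})^r$ induces a morphism $\Q_T(-1)^r\to h^2(C)$. At $x\in O'$, it is the restriction of rational
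characters from $(\C^*)^r$ to $G_{O'}$. So it is surjective, and its kernel at $x$ depends only on $O'$.

{\em Step 3: $\tau_{\le 2}C\simeq Z_T$.} Consider the morphisms $C\to j_*j^*C\leftarrow j_*\Q_{T^o}$. The first has
fibre in $D^{\ge 4}$, since the complement of $\pi^{-1}(T^o)$ has codimension at least two in the smooth variety $Q$.
The second has cone in $D^{\ge 3}$, since over $T^o$ the map $\pi$ is a bundle with $2$-connected fibre $\bE$.
So both are isomorphisms on $h^i$ for $i\le 2$.

{\em Step 4.} The cup product of $C$ gives a morphism $\Sym^m(\tau_{\le 2}C)\to\tau_{\le 2m}C$. By Step 1, it is an
isomorphism on stalks. Hence $\Sym^mZ_T\simeq\tau_{\le 2m}C$. It remains to apply the t-exact functor
$\otimes\,\Q_{\bar O}$.
\end{proof}

\begin{prop}\label{hull}
Let $K\in D(T)$ be elementary, and $m\ge 0$.
\begin{itemize}
\item[i)] $\Bad(K)$ is a union of orbits of codimension at least two.
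\item[ii)] $K^+$ is elementary.
\item[iii)] $\Sym^mK^+$ has weights $\le 0$, and is isomorphic to $\tau_{\le 2m}C$ for some $C$ of weights $\ge 0$.
\item[iv)] For $x\in T$ and $n\le 2m$, the group $H^n_{\{x\}}(T,\Sym^mK^+)$ is pure of weight $n$.
\end{itemize}
\end{prop}

\begin{proof}
We first split $j^*K$. Let $\cN=h^2(j^*K)(1)$, a quotient of some $\Q_{T^o}^b$. Let $u$ be the inclusion of the open
orbit in $T^o$. Since $u^*\cN$ is locally constant, a sum $\Q^a_{T^o}$ of some of the $b$ summands maps
isomorphically onto $\cN$ over the open orbit. The composition
$$
\Q^a_{T^o}\to\cN\to h^0(u_*u^*\cN)\simeq\Q^a_{T^o}
$$
is then an isomorphism. So $\cN=\Q^a_{T^o}\oplus\cN_0$, where $\cN_0$ is supported on the orbits $O_i=D_i\cap T^o$.
These are disjoint and closed in $T^o$. On each of them, $\cN_0$ is a locally constant quotient of $\Q^b_{O_i}$, hence
isomorphic to some $\Q_{O_i}^{a_i}$. Now consider the triangle
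$$
\Q_{T^o}\to j^*K\to\cN\langle 1\rangle\to\Q_{T^o}[1].
$$
The third term has weights $\le 0$. The fourth is pure of weight $1$, because $T^o$ is smooth. By (W2), the last
arrow vanishes. Therefore
\begin{equation}\label{split}
j^*K\simeq\Q_{T^o}\oplus\Q^a_{T^o}\langle 1\rangle\oplus\bigoplus_i\Q^{a_i}_{O_i}\langle 1\rangle.
\end{equation}

i) The orbits form a Whitney stratification, with respect to which $K$ is constructible. So $\Bad(K)$ is a union
of orbits. At a point of $T^o$, each summand of~\eqref{split} has local cohomology only in degrees $\ge 2\dim T$.

ii) Since $T$ and the $D_i$ are normal, $h^0(j_*\Q_{T^o})=\Q_T$ and $h^0(j_*\Q_{O_i})=\Q_{D_i}$. By~\eqref{split},
$$
K^+\simeq Z_T\oplus\cF\langle 1\rangle,\qquad\cF=\Q_T^a\oplus\bigoplus_i\Q_{D_i}^{a_i}.
$$
This is elementary, by Proposition~\ref{cox}.

iii) The first claim follows from ii) and (W3). For the second, write
$$
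\Sym^mK^+\simeq\bigoplus_{c=0}^m(\Sym^{m-c}Z_T\otimes\Sym^c\cF)\langle c\rangle.
$$
Any intersection of the $D_i$ is the closure of an orbit. So $\Sym^c\cF$ is a sum of sheaves $\Q_{\bar O}$. By
Proposition~\ref{cox}, $\Sym^mK^+$ is a sum of complexes
$(\tau_{\le 2m-2c}C_O)\langle c\rangle=\tau_{\le 2m}(C_O\langle c\rangle)$, with $C_O\langle c\rangle$ of weights $\ge 0$.

iv) Put $R=\Sym^mK^+$. For $n\le 2m$ we have $H^n_{\{x\}}(T,R)=H^n_{\{x\}}(T,C)$, which has weights $\ge n$. Let $O$
be the orbit of $x$, and restrict to the open set $T'\times O$ as in Step 1 above. Let $i$ be the inclusion of $O$,
and $\rho$ the projection onto $O$. The cohomology of $R$ is locally constant along the orbits of the contracting
action of $\R_{>0}$ on $T'$. By the contraction lemma~\cite[Proposition 3.7.5]{KS90}, the natural morphism
$i^!R\to\rho_!R$ is an isomorphism. So $i^!R$ has weights $\le 0$. Its cohomology is locally constant on the smooth
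variety $O$. Hence $R\Gamma_{\{x\}}(T,R)=(i^!R)_x\langle\dim O\rangle$ has weights $\le 0$.
\end{proof}


\section{The weight filtration}


\subsection{A topological spectral sequence}

In this subsection, $(X,Y)$ is an arbitrary pair.

Consider the couples $(P,K)$, where $P$ is a variety with a finite morphism $\nu\colon P\to X$, and
$K\in D^{\ge 0}(P)$. A morphism $(P,K)\to(P_1,K_1)$ is an $X$-morphism $u\colon P_1\to P$ together with a morphism
$u^*K\to K_1$. They form an $\infty$-category. Let $\cP$ be the full subcategory defined by $K\in D^{\le 2}$.

Let $\Sigma\subseteq S\subseteq X$ be closed subvarieties, with $\dim S\le e$. For $(P,K)\in\cP$, let
$g\colon P'=(\nu^{-1}S)^{[e]}\to P$ be the natural morphism. Let $j$ be the inclusion in $P'$ of the preimage of
$X\setminus\Sigma$. Define
$$
\Phi(P,K)=(P',\tau_{\le 2}j_*j^*g^*K).
$$
This is a functor $\cP\to\cP$, with a natural transformation $\operatorname{id}\to\Phi$. Indeed, $P'$ and $g$ are
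functorial in $P$, so $(P,K)\mapsto(P',g^*K)$ is a functor. The operation $j_*j^*$ is left adjoint to the inclusion
of the couples with $K\simeq j_*j^*K$, since $u_*$ preserves this condition. The operation $\tau_{\le 2}$ is right
adjoint to the inclusion of $\cP$, since $u^*$ is t-exact.

Fix $d\ge\dim X$. We define closed subvarieties $\Sigma_e\subseteq S_e$ with $\dim S_e\le e$, and couples
$(X_I,Z_I)$, $(Y_I,Z'_I)$ for $I\subseteq\{0,\ldots,d\}$, by descending induction on $e$. Start with
$$
S_d=X,\qquad(X_\emptyset,Z_\emptyset)=(X,\Q_X),\qquad(Y_\emptyset,Z'_\emptyset)=(Y,\Q_Y).
$$
Suppose that $S_e$ and the couples with $I\subseteq\{e+1,\ldots,d\}$ are defined. We say that these couples have
{\em level $e$}. For each couple $(P,K)$ of level $e$, form $g\colon P'=(\nu^{-1}S_e)^{[e]}\to P$.
\begin{itemize}
\item Let $\Sigma_e$ be the closure of the union of the images in $X$ of the sets $\Bad(g^*K)$.
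\item Let $S_{e-1}$ be the closure of the union of $\Sigma_e$ with the images in $X$ of the sets
$\{p\in\nu^{-1}S_e;\ |g^{-1}(p)|\ne 1\}$.
\item Let $\Phi_e$ be the functor attached to $\Sigma_e\subseteq S_e$. Set
$$
(X_{I\cup\{e\}},Z_{I\cup\{e\}})=\Phi_e(X_I,Z_I),\qquad(Y_{I\cup\{e\}},Z'_{I\cup\{e\}})=\Phi_e(Y_I,Z'_I).
$$
\end{itemize}
The sets in the first two items are constructible, of dimension at most $e-1$. So their analytic and Zariski
closures agree, and $\dim S_{e-1}\le e-1$. In particular $S_{-1}=\emptyset$.

The transformations $\operatorname{id}\to\Phi_e$ make $I\mapsto(X_I,Z_I)$ and $I\mapsto(Y_I,Z'_I)$ into cubical
diagrams in $\cP$, with a morphism from the first to the second. Increasing $d$ only adds empty varieties.
Every step commutes with \'etale base change on $X$. The couples with $I\ne\emptyset$ do not change if $X$ is
replaced by its weak normalization.

\begin{lem}\label{res}
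For every $m\ge 0$, the morphism $\Q_X\to\lim_{I\ne\emptyset}\nu_*\Sym^mZ_I$ is an isomorphism in $D(X)$.
The same holds for $\Q_Y$ and the $Z'_I$.
\end{lem}

\begin{proof}
The rule $\Psi(P,K)=\nu_*\Sym^mK$ is a functor $\cP\to D(X)$, with $\Psi(X,\Q_X)=\Q_X$. Let $R_e$ be the total fibre of
the cube $\Psi(X_I,Z_I)$, $I\subseteq\{e+1,\ldots,d\}$. We show that $R_e$ is supported on $S_e$. The case $e=-1$ is
the claim, and the case $e=d$ is trivial.

The complex $R_{e-1}$ is the fibre of $R_e\to R'_e$, where $R'_e$ is the total fibre of the cube $\Psi\Phi_e(X_I,Z_I)$.
Both are supported on $S_e$, the first by induction and the second by construction. Let $x\in S_e\setminus S_{e-1}$,
and let $(P,K)$ have level $e$. Then $g$ is a bijection between the fibres of $P'$ and $P$ over $x$. Since
$x\notin\Sigma_e$, the morphism $g^*K\to\tau_{\le 2}j_*j^*g^*K$ is an isomorphism at the points over $x$. Hence
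$\Psi(P,K)_x\to\Psi\Phi_e(P,K)_x$ is an isomorphism, and $(R_{e-1})_x=0$. The proof for $Y$ is identical.
\end{proof}

Take $m=d$. Let $L^k\Q_X$ be the limit of the diagram in Lemma~\ref{res}, after the terms with $|I|\le k$ are
replaced by zero. This is a finite decreasing filtration of $\Q_X$ in $D(X)$. For $k\ge 0$, its $k$-th graded piece
is $\oplus_{|I|=k+1}\nu_*\Sym^dZ_I[-k]$. Define $L^k\Q_Y$ likewise, and filter the fibre of $\Q_X\to\Q_Y$ by the fibres of
$L^k\Q_X\to L^{k-1}\Q_Y$. We obtain a first quadrant spectral sequence of mixed Hodge structures, converging to
$H^{k+n}(X,Y;\Q)$, with
\begin{equation}\label{ss}
E_1^{kn}=\bigoplus_{|I|=k+1}H^n(X_I,\Sym^dZ_I)\ \oplus\bigoplus_{|I|=k,\ I\ne\emptyset}H^n(Y_I,\Sym^dZ'_I).
\end{equation}

\begin{prop}\label{top}
Let $(X,Y)$ and $(\tilde X,\tilde Y)$ be pairs of dimension at most $d$. Let $\varphi$ be a homeomorphism from an open
subset of $X$ onto an open subset of $\tilde X$, which matches $Y$ and $\tilde Y$. Over these open subsets, $\varphi$
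extends to an isomorphism between the cubical diagrams, viewed as diagrams of topological spaces and complexes of
sheaves. In particular, a homeomorphism of pairs induces an isomorphism between the spectral sequences of vector
spaces~\eqref{ss}, equal to $\varphi^*$ on the abutment.
\end{prop}

\begin{proof}
The forgetful functor commutes with $g^*$, $j_*j^*$, $\tau_{\le 2}$, $\Sym^d$ and $\nu_*$. So the underlying diagrams are
obtained by the same operations on complexes of sheaves.

Suppose that $\varphi$ matches $S_e$ with $\tilde S_e$, and extends to the diagrams of level $e$. This holds for $e=d$.
By Lemma~\ref{nor}, the homeomorphisms between the spaces $\nu^{-1}S_e$ lift to the spaces $P'$. The lifts commute
with the maps of the diagram, by the uniqueness of continuous lifts. Hence $\varphi$ identifies the diagrams
$(P,K)\to(P',g^*K)$. The sets $\Sigma_e$ and $S_{e-1}$ are defined from these by local cohomology, cardinality of
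fibres, images and closures. So $\varphi$ matches them with $\tilde\Sigma_e$ and $\tilde S_{e-1}$. It then matches the
open embeddings $j$, and therefore extends to the diagrams of level $e-1$.
\end{proof}


\subsection{Arrangement pairs}

\begin{prop}\label{loc}
Let $(X,Y)$ be an arrangement pair, and $I\ne\emptyset$. Then $(X_I,Z_I)$ and $(Y_I,Z'_I)$ are \'etale locally of the
form $(T,K^+)$, with $T$ toric and $K$ elementary.
\end{prop}

\begin{proof}
The construction is compatible with \'etale base change and weak normalization. So we may suppose that
$Y\subseteq X\subseteq\A^N$ are arrangements. We prove the following by descending induction on $e$:
\begin{itemize}
\item $S_e$ is an arrangement;
\item in each couple of level $e$ with $I\ne\emptyset$, the variety is a disjoint union of toric varieties, its map to
$\A^N$ is monomial, and on each component the complex is obtained by applying $(\cdot)^+$ to an elementary complex.
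\end{itemize}
This is clear for $e=d$. Assume it for $e$, and let $(P,K)$ have level $e$. By Lemma~\ref{cos}, $\nu^{-1}S_e$ is an
arrangement in $P$, or in $\A^N$ if $I=\emptyset$. Its irreducible components are closures of cosets. So $P'$ is a
disjoint union of toric varieties of dimension $e$, and $g$ is monomial. The complex $K$ is constant if $I=\emptyset$,
and elementary otherwise, by Proposition~\ref{hull}.ii). In both cases $g^*K$ is elementary.

By Proposition~\ref{hull}.i), each $\Bad(g^*K)$ is a union of orbits of dimension at most $e-2$. Hence $\Sigma_e$ is an
arrangement of dimension at most $e-2$. By Lemma~\ref{cos}.ii)--iv), $S_{e-1}$ is an arrangement too.

The preimage of $\Sigma_e$ in $P'$ need not be torus invariant. But it has dimension at most $e-2$ and contains
$\Bad(g^*K)$. The same is true of the union of the orbits of codimension at least two. Lemma~\ref{ind} therefore gives
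$\Phi_e(P,K)\simeq(P',(g^*K)^+)$, which completes the induction.
\end{proof}

\begin{thm}\label{weight}
Let $(X,Y)$ be an arrangement pair, with $X$ proper. For $k+n\le 2d$, the term $E_1^{kn}$ of~\eqref{ss} is pure of
weight $n$, and
$$
E_2^{kn}=E_\infty^{kn}=\Gr^W_nH^{k+n}(X,Y;\Q).
$$
The filtration induced on the abutment is $L^kH^l(X,Y;\Q)=W_{l-k}H^l(X,Y;\Q)$, for all $k,l$. Every homeomorphism
between two proper arrangement pairs preserves the weight filtration.
\end{thm}

\begin{proof}
Let $I\ne\emptyset$. The varieties $X_I$ and $Y_I$ are proper. By Propositions~\ref{loc} and~\ref{hull}.iii), and (W3),
Lemma~\ref{glob} applies to $\Sym^dZ_I$ and $\Sym^dZ'_I$, with $N=2d$. So $E_1^{kn}$ is pure of weight $n$ whenever
$n\le 2d$.

Let $k+n\le 2d$ and $r\ge 2$. A differential $d_r$ which enters or leaves $E_r^{kn}$ within the first quadrant joins two
different rows, both of index at most $2d$. It is a morphism between pure Hodge structures of different weights, so it
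vanishes. Hence $E_2^{kn}=E_\infty^{kn}$.

The group $H^l(X,Y;\Q)$ is zero for $l>2d$. For $l\le 2d$, it carries the finite decreasing filtration $L$ by mixed Hodge
substructures, with $\Gr_L^k$ pure of weight $l-k$. This forces $L^k=W_{l-k}$. The last claim now follows from
Proposition~\ref{top}.
\end{proof}

Take $Y=\emptyset$ and $d=\dim X$. Then Theorem~\ref{weight}, together with Propositions~\ref{top} and~\ref{loc}, gives
Theorem~\ref{main}.d) and e). For a proper weakly binomial pair, Theorems~\ref{hodge} and~\ref{weight} combine to
describe the weights on the cohomology of $h$-differentials:
$$
\Gr^W_nH^q(X,\tilde{\Omega}^p_{(X,Y)})=\Gr_F^p(E_2^{p+q-n,n}\otimes\C)\qquad(p+q\le 2d).
$$

\begin{exmp}
Let $X$ be a proper threefold whose singular locus $N\ne\emptyset$ consists of ordinary double points. Then
$\Sigma_3=S_2=S_1=S_0=N$. The nonempty terms with $I\ne\emptyset$ are $X_{\{3\}}=X$ and $X_{\{0\}}=X_{\{0,3\}}=N$. The complex
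$Z_{\{3\}}$ is the intersection complex, normalized to start in degree zero. Moreover $Z_{\{0\}}=\Q_N$ and
$Z_{\{0,3\}}=\Q_N\oplus\Q_N\langle 1\rangle$. The row $n=2$ gives the familiar description of $W_2H^3(X,\Q)$ as the cokernel
of $IH^2(X)\to\Q(-1)^N$.
\end{exmp}


\subsection{Consequences}

\begin{cor}
Let $(X,\emptyset)$ and $(\tilde X,\emptyset)$ be arrangement pairs, not necessarily proper. Every homeomorphism of germs
$(X,x)\to(\tilde X,\tilde x)$ preserves the weight filtration on the local cohomology $H^*_{\{x\}}(X,\Q)$.
\end{cor}

\begin{proof}
Use the same $d$ for both varieties, and apply $R\Gamma_{\{x\}}$ to the filtration $L$ of $\Q_X$. The term $E_1^{kn}$ is the
sum of the groups $H^n_{\{p\}}(X_I,\Sym^dZ_I)$, for $|I|=k+1$ and $p$ over $x$. It is pure of weight $n$ for $n\le 2d$, by
Propositions~\ref{loc} and~\ref{hull}.iv). The abutment vanishes in degrees above $2d$. We conclude as in
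Theorem~\ref{weight}.
\end{proof}

\begin{cor}
Homeomorphic complete normal toric varieties have the same numbers $h^q(X,\tilde{\Omega}^p_X)$, for all $p,q$.
\end{cor}

\begin{proof}
Such an $X$ is a disjoint union of tori, so only Hodge types $(p,p)$ occur in its cohomology (see also~\cite{KV25}).
By Theorem~\ref{main}.c), $h^q(X,\tilde{\Omega}^p_X)=\dim\Gr^W_{2p}H^{p+q}(X,\Q)$. Apply Theorem~\ref{main}.e).
\end{proof}

\begin{rem}
In Theorem~\ref{main}.e), some hypothesis on the singularities is needed, by~\cite{SS84}. Properness is needed too:
if $E$ is an elliptic curve, $(\C^*)^2$ and $E\times\C$ are homeomorphic, while their first cohomology groups have
weights $2$ and $1$.

Nor can homeomorphisms be replaced by homotopy equivalences. Let $X_0$ be the union of the four coordinate planes of a
coordinate hyperplane $\bP^3\subset\bP^4$. Let $\ell$ be a coordinate line not contained in $\bP^3$. Then $X=X_0\cup\ell$ is
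weakly toroidal, and is homeomorphic to $X_0\vee S^2$. The dual complex of $X_0$ is a $2$-sphere, so there is a class
$0\ne\alpha\in W_0H^2(X,\Q)$. It vanishes on $\ell$. As $X_0$ is simply connected, the Hurewicz theorem gives a based map
$f\colon S^2\to X_0$ with $f^*\alpha\ne 0$. The self-map of $X$ which is the identity on $X_0$ and $\operatorname{id}+f$ on
$\ell$ is a homotopy equivalence. It pulls $\alpha$ back to a class which is nonzero on $\ell$, hence not in $W_0$.
\end{rem}


\end{document}
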